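\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\let\phi=\varphi
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Distance preserving mappings in the geometry of matrices without surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Havlicek proved, for a class of graphs containing matrix spaces and Grassmann spaces, that a surjection which preserves the diameter in both directions is an isomorphism. We determine how far surjectivity can be dropped. For rectangular, symmetric and Hermitian matrices and for Grassmann spaces over infinite fields (of characteristic $\neq2$ in the symmetric case), every such mapping between spaces of the same kind and diameter is an isometric embedding. The diameter may even be replaced by any non-trivial set of distances, and adjacency is still preserved in both directions. For surjections of rectangular matrices and Grassmann spaces this holds over every infinite division ring. Over a Weyl skew field, however, surjectivity is indispensable for every diameter greater than two.
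\end{abstract}

\section{Introduction}

Each of L.~K.~Hua's geometries of matrices can be read as a graph. Its points are the matrices of a given kind, and two points are \emph{adjacent} if their difference has the least possible non-zero rank. The fundamental theorems of the subject describe the isomorphisms of these graphs; see \cite{Wan}. One would like to know how little of the metric a mapping has to respect in order to be forced to respect adjacency.

Extending earlier work such as \cite{HS}, Huang and Havlicek \cite[Theorem~2.2]{HH} showed that, for graphs satisfying five conditions (A1)--(A5), a surjection which preserves maximal distance in both directions is an isomorphism. The relation ``distance at most $k$'' is treated in \cite{LT,Lim,H1,H2,LPH}. A single distance $k$ is treated in \cite{LPH} when $k$ is less than half the diameter, in \cite{DV} for Grassmann spaces, and in \cite{MMP} for rectangular matrices over finite fields. These results concern surjections; for complex square matrices, continuity can serve instead \cite{Co}. There is a theory of non-surjective \emph{adjacency} preservers \cite{Se,SS}, but for diameter at least three we know of no counterpart for diameter preservers.

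In this paper we remove surjectivity and admit arbitrary sets of distances. Theorem~\ref{thm:ladder} is a version of the theorem of Huang and Havlicek in which a combinatorial condition on the graphs takes the place of surjectivity. Theorem~\ref{thm:sets} passes from adjacency to the other distances. For the geometries of matrices we obtain the following, where a set of distances is called \emph{proper} if it contains some, but not all, of the non-zero distances.
\begin{itemize}
\item Over infinite fields, \emph{any} mapping between spaces of the same kind and diameter which preserves a proper set of distances in both directions preserves adjacency in both directions. In the case of the diameter it is an isometric embedding. This covers rectangular matrices and Grassmann spaces (Theorem~\ref{thm:field}), symmetric matrices in characteristic $\ne2$, and Hermitian matrices, including quaternionic ones (Theorem~\ref{thm:herm}).
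\item For surjections of rectangular matrices and Grassmann spaces, commutativity is not needed (Theorem~\ref{thm:surj}).
\item Commutativity and surjectivity cannot both be dropped (Example~\ref{ex:weyl}). In particular, \cite[Theorem~2.2]{HH} is false for non-surjective mappings, even of a graph into itself.
\end{itemize}
For self-mappings of a space of rectangular matrices, Corollary~\ref{cor:all} combines these results into a statement valid for all division rings, finite ones included, and all proper sets.

Several ideas are borrowed. The upper bound in Lemma~\ref{lem:ladder} is the exterior algebra argument of Lov\'asz and Frankl \cite{Lo,Fr}. Lemma~\ref{lem:dim} adapts the usual comparison of Morley rank with Zariski dimension. Recognising lines by means of four points follows the round-up quadruples of \cite{DV}, and eigenvalues were used for a single distance in \cite{MMP}.

Some cases remain open. We do not decide whether surjectivity is needed for self-mappings of rectangular matrices over a non-commutative division ring of finite dimension over its centre. Over finite fields, general sets of distances are treated only for self-mappings of rectangular and Hermitian matrices.

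\section{The main result}

All graphs are connected and have finite diameter $\geq2$; this includes condition (A1) of \cite{HH}. The point sets of $\Gamma$ and $\Gamma'$ are $\cP$ and $\cP'$, and $d$ denotes distance. Two points are \emph{opposite} if their distance is the diameter. The other conditions of \cite{HH} are these.
\begin{enumerate}
\item[(A2)] Every geodesic can be prolonged to one of length $\diam\Gamma$.
\item[(A3)] If $d(x,y)=2$ and $z$ is a common neighbour of $x$ and $y$, then they have a common neighbour at distance $2$ from $z$.
\item[(A4)] If $x\neq y$ are both opposite to $z$, then some neighbour of $z$ is opposite to $y$ and not to $x$.
\item[(A5)] For adjacent $a,b$ there is $p\neq a,b$ such that every point opposite to $p$ is opposite to $a$ or to $b$.
\end{enumerate}
By \cite[Lemma~2.1]{HH}, under (A1)--(A4) two distinct points which admit such a point $p$ are adjacent.

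A \emph{ladder} of length $N$ is a sequence of pairs of points $(a_1,x_1),\dots,(a_N,x_N)$ in which $x_j$ is opposite to $a_j$, but not to any $a_i$ with $i<j$. It \emph{starts with} $\{a_1,a_2\}$.

\begin{theorem}\label{thm:ladder}
Let $\Gamma$ satisfy {\rm(A2)} and {\rm(A5)}, and let $\Gamma'$ satisfy {\rm(A2)--(A4)}. Suppose that every edge of $\Gamma$ starts a ladder of length $N$, and that $\Gamma'$ has no ladder of length $N+1$. Then every mapping $\phi:\cP\to\cP'$ which preserves opposition in both directions is injective and takes edges to edges. If $\diam\Gamma\le\diam\Gamma'$, it preserves all distances.
\end{theorem}

\begin{proof}
For $x\ne y$, (A2) gives a point opposite to $x$ and not to $y$. So $\phi$ is injective. Let $(a_j,x_j)_{j\le N}$ be a ladder starting with a given edge, and choose $p$ for this edge by (A5). No $x_j$ with $j\geq3$ is opposite to $p$. If $\phi(a_1)$ and $\phi(a_2)$ were not adjacent, the lemma just quoted would give $x'\in\cP'$ opposite to $\phi(p)$ but to neither of them. Inserting $(\phi(p),x')$ in the third place of the image of our ladder would produce a ladder of length $N+1$. Thus edges go to edges.

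A geodesic of length $\diam\Gamma$ now goes to a walk of the same length between opposite points. If $\diam\Gamma\le\diam\Gamma'$, this walk is a geodesic, and (A2) gives the last assertion.
\end{proof}

Let $S$ be a set of non-negative integers. We say that $\phi$ \emph{preserves} $S$ if
\[
d(x,y)\in S\iff d(\phi(x),\phi(y))\in S\qquad\text{for all }x,y\in\cP.
\]
We say that $S$ has \emph{height} $k$ if $k=\max S$ and $1\le k<\diam\Gamma$. If both graphs have diameter $n$ and $S\subseteq\{0,\dots,n\}$ is proper, then $S$ or its complement has a height, and the two sets are preserved by the same mappings. Opposition corresponds to $S=\{0,\dots,n-1\}$. We call $\phi$ a \emph{$k$-isometry} if
\[
\min\{d(\phi(x),\phi(y)),k+1\}=\min\{d(x,y),k+1\}\qquad\text{for all }x,y\in\cP.
\]
For $k\geq1$, such a mapping is injective and preserves adjacency in both directions. If both diameters equal $k+1$, it is an isometric embedding.

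We shall use graphs with distinguished cliques, called \emph{lines}, subject to the following condition.
\begin{enumerate}
\item[(L)] Every edge lies in a line, and every line has at least three points. For each point $x$, the function $d(x,\cdot)$ on a line is constant, or it attains its minimum at one point and is larger by $1$ at all others.
\end{enumerate}

\begin{theorem}\label{thm:sets}
Let $\Gamma$ satisfy {\rm(A2)}, let $S$ have height $k$, and let $\phi:\cP\to\cP'$ be an injection which preserves $S$ and takes edges to edges. Then $\phi$ takes pairs at distance $2$ to pairs at distance $2$. If both graphs satisfy {\rm(L)} and $\phi$ takes collinear triples to collinear triples, then $\phi$ is a $k$-isometry.
\end{theorem}

\begin{proof}
Write $d'(x,y)=d(\phi(x),\phi(y))$, so that $d'\le d$. Let $t\geq2$ be least such that exactly one of $1$ and $t$ is in $S$. Then $t\le k+1$, and $d(x,y)=t$ forces $d'(x,y)=t$. The first assertion follows by prolonging geodesics.

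Cut the non-negative integers into maximal intervals on which membership in $S$ is constant. We show by induction on $d(x,z)$ that $d(x,z)$ and $d'(x,z)$ lie in the same interval. Let $y$ be a neighbour of $z$ with $d(x,y)=d(x,z)-1$. If these two distances lie in one interval, then so do $d'(x,y)$ and $d'(x,z)$, because they differ by at most $1$ and $S$ is preserved. Otherwise take a third point $z_1$ on a line through $y$ and $z$. Then $d(x,z_1)=d(x,z)$, so both $d'(x,z)$ and $d'(x,z_1)$ differ from $d'(x,y)$. By (L), $d'(x,z)=d'(x,y)+1$, and this number lies in the next interval, as required.

The last interval begins with $k+1$. Hence $d\geq k+1$ if and only if $d'\geq k+1$. Geodesics of length $k+1$ therefore go to geodesics, and (A2) completes the proof.
\end{proof}

For infinite graphs we need a second way of showing that edges go to edges. Let $I$ be an infinite set. Call $Y\subseteq I^e$ \emph{large} if it is non-empty and contains all but finitely many points of every axis-parallel line that it meets. All but finitely many slices $\{y\in Y: y_1=c\}$ of a large set are large in $I^{e-1}$. By induction, the intersection of two large sets is therefore non-empty, and so large. If $I$ is a field, every non-empty Zariski open set is large. For a field $K$, the \emph{dimension} of a subset of $K^N$ means that of its Zariski closure over the algebraic closure of $K$.

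\begin{lemma}\label{lem:dim}
Let $Y\subseteq I^e$ be large and let $f:Y\to K^N$ be any mapping. Suppose that each set $\{y\in Y:y_i=c\}$, $1\le i\le e$, $c\in I$, is the preimage under $f$ of a constructible set. Then $\dim f(Y)\geq e$.
\end{lemma}

\begin{proof}
We use induction, the case $e=0$ being clear. Suppose that the closure $W$ of $f(Y)$ has dimension less than $e$. Infinitely many slices $Y_c=\{y\in Y:y_1=c\}$ are large. For each of them the closure of $f(Y_c)$ has dimension at least $e-1$, so it contains an irreducible component of $W$. Two slices $Y_c,Y_{c'}$ yield the same component $W_0$, and both $f(Y_c)\cap W_0$ and $f(Y_{c'})\cap W_0$ are dense in $W_0$. Some constructible set contains the first and misses the second. This is impossible, since a constructible set which is dense in $W_0$ contains a non-empty open subset of $W_0$.
\end{proof}

\section{Applications}

\subsection{Geometry of rectangular matrices and Grassmann spaces}

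Let $\cD$ be a division ring and $m,n\geq2$. In this subsection a \emph{space over $\cD$} is either the matrix space $M_{m\times n}(\cD)$, with $d(X,Y)=\rank(X-Y)$, or the Grassmann space $G(m,m+n;\cD)$ of $m$-dimensional subspaces of $\cD^{m+n}$, with $d(X,Y)=m-\dim(X\cap Y)$. Both have diameter $\min\{m,n\}$. The complements of a fixed $n$-dimensional subspace form an isometric copy of $M_{m\times n}(\cD)$, called a \emph{chart}. Any two points lie in a chart, and so does any finite set if $\cD$ is infinite. The automorphisms $X\mapsto PXQ+R$ take any two matrices at distance $j$ to $0$ and $I_j\oplus0$.

The lines are the sets $\{X+w\lambda v:\lambda\in\cD\}$, with a non-zero column $w$ and a non-zero row $v$, and the pencils of subspaces, respectively. Except for matrix spaces over $\mathbb F_2$, conditions (A1)--(A5) hold \cite[Lemma~3.1 and Section~3.3]{HH}, and so does (L). Three mutually adjacent points are collinear if and only if they have two non-adjacent common neighbours.

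We write $\row M$ and $\col M$ for the left row space and the right column space of $M$, and $e_i$ for the unit rows. If $v\notin\row M$, $w\notin\col M$ and $\lambda\ne0$, then $\rank(M+w\lambda v)=\rank M+1$. If $v\in\row M$, then $\rank(M+w\lambda v)\le\rank M$.

\begin{lemma}\label{lem:inj}
Let $1\le k<\diam\Gamma$. For distinct points $x,y$ of a space $\Gamma$ there is a point $z$ with $d(x,z)=k<d(y,z)$. Hence a mapping which preserves a set of height $k$ is injective.
\end{lemma}

\begin{proof}
Let $x=0$, $y=I_j\oplus0$, and $l=\min\{j,k+1\}$. Take $z=J\oplus I_{k+1-l}\oplus0$, where $J$ is the nilpotent Jordan block of size $l$.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $\Gamma'$ be a space over a field, and let $r\geq2$. There are an infinite field $K$ and a mapping $\pi:\cP'\to M_r(K)$ with $d(\pi(x),\pi(y))=\min\{d(x,y),r\}$.
\end{lemma}

\begin{proof}
For a matrix space put $\pi(X)=PXQ$, where $P$ has $r$ rows, $Q$ has $r$ columns, and their entries are independent indeterminates. A Grassmann space is first moved into a single chart, by extending scalars and applying a square matrix of further indeterminates.
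\end{proof}

\begin{lemma}\label{lem:ladder}
Let $N=\binom{2r}{r}$. If $K$ is a field, $M_r(K)$ has no ladder of length $N+1$. For every $\cD$, each edge of $M_r(\cD)$ or $G(r,2r;\cD)$ starts a ladder of length $N$.
\end{lemma}

\begin{proof}
By Laplace expansion, $\det(A-B)$ is a bilinear function of the two vectors in $K^N$ formed by the maximal minors of $(I\ A)$ and $(I\ B)$. So any matrix $(\det(a_i-x_j))$ has rank at most $N$. For a ladder this matrix is triangular with non-zero diagonal.

There are $N$ pairs $(U,V)$ of subsets of $\{1,\dots,r\}$ with $|U|=|V|$. List them by non-decreasing size, beginning with $(\emptyset,\emptyset)$ and $(\{1\},\{1\})$. Let $a_j$ be the $0$--$1$ matrix of a bijection $U_j\to V_j$, and $x_j$ that of a bijection between their complements. Then $a_j-x_j$ is invertible. For $i<j$ we have $U_j\not\subseteq U_i$ or $V_j\not\subseteq V_i$, so $a_i-x_j$ has a zero row or column. This ladder starts with $\{0,E_{11}\}$, and all edges are equivalent.
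\end{proof}

\begin{lemma}\label{lem:triple}
Let $K$ be a field and let $x_1,x_2,x_3\in M_r(K)$ be distinct. If the set $Y$ of all $z$ for which every $z-x_i$ is singular has codimension at most $2$, then the $x_i$ are mutually adjacent. The same holds within the symmetric matrices if $\operatorname{char}K\neq2$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $W$ be a component of $Y$ of codimension at most $2$. The matrices of corank $\geq2$ have codimension $4$, or $3$ in the symmetric case. So, for general $z\in W$, the left and right kernels of $z-x_i$ are spanned by single vectors $u_i$ and $h_i$. The differential of $\det(\cdot-x_i)$ at $z$ is a non-zero multiple of the form $X\mapsto u_iXh_i$. The three forms vanish on the tangent space of $W$, so they are linearly dependent.

Suppose that no two of the $u_i$ and no two of the $h_i$ are proportional. Choose a column $y$ and a row $g$ with $u_1y=0\neq u_3y$ and $gh_2=0\neq gh_3$. At $X=yg$ the third form is the only one that does not vanish. In the symmetric case, where $h_i=u_i^t$, use $X=yg+(yg)^t$. By symmetry the forms are independent, a contradiction.

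After renumbering and possibly transposing, $W$ is therefore contained in
\[
T=\{z: u(z-x_1)=u(z-x_2)=0\text{ for some }u\neq0\}.
\]
Let $j=d(x_1,x_2)$. The direction of $u$ ranges over a projective space of dimension $r-j-1$, and each $u$ imposes $r$ independent linear conditions on $z$. So $T$ is irreducible of codimension at least $j+1$. Hence $j=1$ and $W=T$. If $u(x_1-x_2)=0\neq u(x_1-x_3)$ for some $u$, we could choose $z$ with $uz=ux_1$ and $z-x_3$ invertible, contrary to $T\subseteq Y$. Thus all differences of the $x_i$ are annihilated by the same hyperplane of rows, and they have rank $1$.
\end{proof}

For invertible $Z$ and $M$, and matrices $V,W$ of suitable sizes,
\begin{equation}\label{eq:schur}
Z^{-1}-WM^{-1}V\quad\text{and}\quad M-VZW\quad\text{have the same corank},
\end{equation}
since both are Schur complements in $\left(\begin{smallmatrix}Z^{-1}&W\\V&M\end{smallmatrix}\right)$. Let $S$ have height $k$, let $r=k+1$, and let $\psi$ be a mapping on $r\times r$ matrices which preserves $S$. For a row $v$, a column $w$ and a scalar $c\neq0$, it follows that
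\begin{equation}\label{eq:test}
vZw=c\iff d\bigl(\psi(Z^{-1}),\psi(wc^{-1}v)\bigr)\in S .
\end{equation}
Over a field, the right hand side is a constructible condition on either of the two image points.

\begin{lemma}\label{lem:edges}
Let $\cD$ be infinite, let $K$ be a field, and let $S$ have height $r-1$. If $\psi:M_r(\cD)\to M_r(K)$ preserves $S$, then it takes edges to edges.
\end{lemma}

\begin{proof}
Add to a given edge a third point of its line. We may assume that the three points are $a_i=\diag(1,t_i^{-1},0,\dots,0)$, $i=1,2,3$. Let $Y$ be the set of invertible $Z=(z_{ij})$ with $z_{11}=1$, $z_{12}=0$, $z_{22}\notin\{t_1,t_2,t_3\}$, and all entries other than $z_{12}$ non-zero. Regard $Y$ as a subset of $\cD^{r^2-2}$. Invertibility defines a large set by (L), and so does each of the other conditions. Hence $Y$ is large.

By \eqref{eq:test} with unit vectors, Lemma~\ref{lem:dim} applies to $f(Z)=\psi(Z^{-1})$, and $\dim f(Y)\geq r^2-2$. By \eqref{eq:schur} with $M=\diag(1,t_i)$, we have $d(Z^{-1},a_i)=r-1\in S$ for all $Z\in Y$. Thus every $f(Z)-\psi(a_i)$ is singular. Now apply Lemmas~\ref{lem:inj} and~\ref{lem:triple}.
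\end{proof}

\begin{theorem}\label{thm:field}
Let $\Gamma$ be a space over a division ring $\cD$, let $\Gamma'$ be a space of any size over a field, and let $S$ have height $k$. Assume that $\cD$ is infinite, or that $S=\{0,\dots,k\}$ and $\Gamma$ is not a matrix space over $\mathbb F_2$. Then every mapping $\phi:\cP\to\cP'$ which preserves $S$ is a $k$-isometry.
\end{theorem}

\begin{proof}
Put $r=k+1$ and take $\pi$ from Lemma~\ref{lem:compress}. The mapping $\pi\circ\phi$ preserves $S$, and it takes an edge to an edge if and only if $\phi$ does.

Let $\cD$ be infinite. Every edge lies in an isometric copy of $M_r(\cD)$, so $\phi$ takes edges to edges by Lemma~\ref{lem:edges}. By Theorem~\ref{thm:sets} it preserves distance $2$. The criterion for collinearity above shows that collinear triples go to collinear triples, and Theorem~\ref{thm:sets} gives the assertion.

In the second case, every edge lies in an isometric copy of $M_r(\cD)$ with $|\cD|>2$ or of $G(r,2r;\cD)$. There $\pi\circ\phi$ preserves opposition in both directions, so Theorem~\ref{thm:ladder} and Lemma~\ref{lem:ladder} show that edges go to edges. Geodesics of length $k+1$ then go to geodesics, and we conclude by (A2).
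\end{proof}

The conclusion cannot be improved, since $\pi$ itself preserves every set of height $r-1$ and shortens all distances beyond $r$. We now allow a non-commutative target and assume surjectivity.

\begin{lemma}\label{lem:four}
Let $\cD$ be infinite, $\Gamma=M_{m\times n}(\cD)$, and let $S$ have height $k$. Let $A$ be a set of at least $(\diam\Gamma)^2+4$ points whose mutual distances are at most $2k$. Suppose that no point has distance in $S$ from two points of $A$ and distance outside $S$ from two further points of $A$. Then $A$ lies in a line.
\end{lemma}

\begin{proof}
We first prove:
\begin{enumerate}
\item[$(*)$] If $\rho\le k$ and $x$ is within distance $\rho$ of two points $a,b\in A$, then at most one point of $A$ is farther than $\rho$ from $x$.
\end{enumerate}
Suppose that $c,e\in A$ are both farther. We move $x$ repeatedly to $x+w\lambda v$. By (L) we can always choose $\lambda\neq0$ so that none of the four distances decreases. If $d(x,a)<d(x,b)$, take $v\in\row(x-b)\setminus\row(x-a)$ and $w\notin\col(x-a)$. This raises $d(x,a)$ by one and keeps $d(x,b)$. So we may assume $d(x,a)=d(x,b)$. If this distance is less than $k$, take $v$ and $w$ outside the row and column spaces of those of the four differences whose rank is less than $\diam\Gamma$. This raises each of their ranks by one. Eventually $d(x,a)=d(x,b)=k$, while $d(x,c),d(x,e)>k$. This contradicts the hypothesis.

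Next let $j$ be the least distance between distinct points of $A$, attained by $0$ and $b=I_j\oplus0$. Suppose $j\geq2$. In the $j\times j$ block consider the $j^2$ idempotents $y=wv$ with $v=e_i$ and $w=e_i^t$ or $w=(e_i+e_l)^t$, $l\ne i$. Each lies on a geodesic from $0$ to $b$. Apply $(*)$, with $\rho=\lceil j/2\rceil$, to the point of this geodesic at distance $\lfloor j/2\rfloor$ from $0$. We obtain $c\in A\setminus\{0,b\}$ with $d(y,c)\le j-1$ for all these $y$. By minimality, $\rank c=j$ and $\rank(c-y)=j-1$, so that $v\in\row c$ and $w\in\col c$. Hence $c=C\oplus0$ with $C$ invertible of size $j$. By \eqref{eq:schur}, $vC^{-1}w=1$ for all our pairs $v,w$. This gives $C=I_j$ and $c=b$, a contradiction.

So we may assume $0,E_{11}\in A$. Apply $(*)$ with $\rho=1$ to $0,E_{11},E_{12},E_{21}$. Only the points of the line $\ell=\cD E_{11}$ are within distance $1$ of all four. Thus $\ell$ contains all but at most four points of $A$, and $|A\cap\ell|\geq4$.

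Finally let $c\in A\setminus\ell$. If $c$ is adjacent to $0$ and $E_{11}$, then, up to interchanging rows and columns, $c=e_1^tv$ with $v\notin\cD e_1$. The point $e_2^tv$ is adjacent to $0$ and $c$, and has distance $2$ from $\ell\setminus\{0\}$. This contradicts $(*)$. Otherwise, change coordinates so that $0\in A\cap\ell$, $c=I_t\oplus0$ with $t\geq2$, and $\ell=w\cD v$. In the $t\times t$ block choose a column $w_0$ and a row $v_0$ with $v_0w_0=1$, such that $vw_0\neq0$ if $v\in\row c$, and $v_0w\neq0$ if $w\in\col c$. Then $c_0=c-w_0v_0$ has rank $t-1$, and $v\notin\row c_0$, $w\notin\col c_0$. Let $x$ be a point of rank $\rho=\lceil t/2\rceil\le t-1$ on a geodesic from $0$ to $c_0$. Its row and column spaces lie in those of $c_0$. So $x$ has distance $\rho+1$ from $\ell\setminus\{0\}$, although it is within distance $\rho\le k$ of $0$ and $c$. Again this contradicts $(*)$.
\end{proof}

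\begin{theorem}\label{thm:surj}
Let $\Gamma,\Gamma'$ be spaces over division rings $\cD,\cD'$, with $\cD$ infinite. Let $S$ and $S'$ be proper sets of distances of $\Gamma$ and $\Gamma'$. Every surjection $\phi:\cP\to\cP'$ such that
\[
d(x,y)\in S\iff d(\phi(x),\phi(y))\in S'\qquad\text{for all }x,y\in\cP
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:inj}, applied to $S$ or its complement, shows that $\phi$ is bijective. So $\cD'$ is infinite. Complementing both sets if necessary, let $S'$ have height $k$ in $\Gamma'$. Let $L$ be a line of $\Gamma$, and choose $s\in S$ with $s\geq1$. Any two points of $L$ have distance $s$ from a common point: write them as non-zero multiples of $E_{11}$ and take $E_{22}+\dots+E_{ss}$. Their images therefore have distance at most $2k$. By (L) and surjectivity, no point of $\Gamma'$ has distance in $S'$ from two points of $\phi(L)$ and distance outside $S'$ from two others. Apply Lemma~\ref{lem:four} to large finite subsets of $\phi(L)$, each inside a chart. It shows that $\phi$ takes edges to edges. The same argument applies to $\phi^{-1}$.
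\end{proof}

\subsection{Geometry of Hermitian and symmetric matrices}

Let $F$ be an infinite field. In this subsection $\cD$ is $F$ itself, a separable quadratic extension, or a quaternion division algebra over $F$, with its standard involution. In the first and third case we assume $\operatorname{char}F\neq2$. So the fixed set is $F$, and $\nu=\dim_F\cD\in\{1,2,4\}$. Put $\Tr\xi=\xi+\overline\xi$ and $X^*=\overline X{}^t$. The Hermitian matrices $\cH_n(\cD)$, $n\geq2$, form an $F$-space of dimension $N_n=n+\nu n(n-1)/2$. They are diagonalisable by congruence, distance is the rank of the difference, and (A2) holds; see \cite[Section~3.2]{HH}. The lines $\{X+v^*\lambda v:\lambda\in F\}$ satisfy (L), and any three mutually adjacent points are collinear. Let $F',\cD'$ be a second such pair, with the same $\nu$.

For $x,y$ at distance $2$, let $Q(x,y)$ be the set of points $z$ with $\row(z-x)\subseteq\row(y-x)$. This is an affine subspace of dimension $\nu+2$ and diameter $2$, and it is determined by any two of its points at distance $2$.

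\begin{lemma}\label{lem:conic}
Let $\nu\geq2$ and $r\geq3$. For $x_i\in\cH_r(\cD')$, let $Y(x_1,\dots,x_m)$ be the set of $z\in\cH_r(\cD')$ for which every $z-x_i$ is singular.
\begin{enumerate}
\item If $x_1,x_2$ are adjacent, then $Y(x_1,x_2)$ has codimension at least $3$.
\item If $x_1,\dots,x_4$ have mutual distances at least $2$ and $Y(x_1,\dots,x_4)$ has codimension at most $3$, then $d(x_2,x_3)=2$ and $x_1\in Q(x_2,x_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $uz$ is prescribed for $l$ independent rows $u$, then $z$ is a rational function of these data and of a suitable principal block of size $r-l$. We have $N_r-N_{r-1}=1+\nu(r-1)$ and $N_r-N_{r-2}=2+\nu(2r-3)$. Counting parameters over $F'$ gives three estimates.
\begin{enumerate}
\item[(a)] The $z$ for which $z-x_i$ has corank $\geq2$ have codimension at least $2+\nu$. Indeed, a $2$-dimensional subspace depends on $2\nu(r-2)$ parameters.
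\item[(b)] The $z$ for which $z-x_i$ and $z-x_j$ have a common non-zero left kernel vector have codimension at least $1+\nu\,d(x_i,x_j)$. Indeed, this vector lies in the kernel of $x_i-x_j$ and matters only up to a scalar.
\item[(c)] Let $s=\dim(\row(x_1-x_3)+\row(x_2-x_3))$. The $z$ with
\[
u_1(z-x_1)=u_2(z-x_2)=(u_1+u_2)(z-x_3)=0
\]
for some independent $u_1,u_2$ have codimension at least $2+\nu(s-2)$. Indeed, $u_1(x_1-x_3)+u_2(x_2-x_3)=0$, so up to a common scalar the pair $(u_1,u_2)$ depends on $\nu(2r-s-1)$ parameters.
\end{enumerate}

For 1, write $x_1-x_2=v^*\lambda v$. If $u_i(z-x_i)=0$ for $i=1,2$, then $u_1(x_1-x_2)u_2^*=0$. So $u_1v^*=0$ or $u_2v^*=0$, and (b) applies.

For 2, it suffices to show $s\le2$. Suppose $s\geq3$. Let $W$ be a component of codimension at most $3$ of the closure of $Y=Y(x_1,\dots,x_4)$. The sets in (a)--(c) have codimension at least $4$, so some $z\in Y\cap W$ avoids them all. The left kernels of the $z-x_i$ are then spanned by pairwise independent rows $u_i$. Near $z$, singularity of $\cdot-x_i$ is the vanishing of a $1\times1$ Schur complement. This is a rational function over $F'$, regular at $z$, whose differential is a non-zero multiple of $f_i:X\mapsto u_iXu_i^*$. The four forms $f_i$ vanish on the tangent space of $W$, so they are dependent.

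Let $y_1,y_2$ be columns with $u_3y_1\neq0\neq u_3y_2$. For suitable $\mu\in\cD'$, the matrix $X=y_1\mu y_2^*+y_2\overline\mu y_1^*$ satisfies $f_3(X)\neq0$, whereas $f_i(X)=0$ whenever $u_iy_1=0$ or $u_iy_2=0$. By symmetry, any three of the forms are independent. Hence $f_3$ is a combination of the other three. If $u_3$ were not in the span of $u_1$ and $u_2$, we could take $u_1y_1=u_2y_1=u_4y_2=0$, a contradiction. So $u_3=u_1+u_2$ after rescaling, and $z$ lies in the set (c), contrary to its choice.
\end{proof}

\begin{theorem}\label{thm:herm}
Let $n,n'\geq2$ and let $S$ have height $k<n$. Every mapping $\phi:\cH_n(\cD)\to\cH_{n'}(\cD')$ which preserves $S$ is a $k$-isometry.
\end{theorem}

\begin{proof}
Put $r=k+1$. Given $x=0$ and $y=\diag(y_1,\dots,y_n)$ with $y_1\neq0$, take $z=\diag(0,z_2,\dots,z_r,0,\dots,0)$ with $z_i\neq0,y_i$. Then $d(x,z)=k<d(y,z)$. So $\phi$ is injective. By Theorem~\ref{thm:sets} it remains to show that edges go to edges. This is clear for $k=1$, so let $r\geq3$.

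Adjoin indeterminates to $F'$, which leaves $\cD'$ a division algebra of the same kind, and let $P$ be a generic $r\times n'$ matrix over it. For each original Hermitian matrix $X$ we have $\rank PXP^*=\min\{\rank X,r\}$, because a specialisation of $P$ attains this value. As in Theorem~\ref{thm:field}, it therefore suffices to treat a mapping $\psi:\cH_r(\cD)\to\cH_r(\cD')$ which preserves $S$.

The forms $Z\mapsto vZv^*$ span the dual space of $\cH_r(\cD)$. So on any affine subspace of dimension $e$ we may use $e$ of them as coordinates. After discarding the points at which a coordinate vanishes, \eqref{eq:test} and Lemma~\ref{lem:dim} give:
\begin{enumerate}
\item[$(**)$] If $Y$ is a non-empty Zariski open subset of an $e$-dimensional affine subspace and consists of invertible matrices, then $\{\psi(Z^{-1}):Z\in Y\}$ has dimension at least $e$.
\end{enumerate}

\emph{Case $\nu=1$.} Take the collinear points $a_i$ from the proof of Lemma~\ref{lem:edges}. Let $Y$ be the set of invertible symmetric $Z$ with $z_{11}=1$, $z_{12}=0$ and $z_{22}\notin\{t_1,t_2,t_3\}$. Then $d(Z^{-1},a_i)=k$ on $Y$. By $(**)$ and Lemma~\ref{lem:triple}, the $\psi(a_i)$ are mutually adjacent.

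\emph{Case $\nu\geq2$.} Write $[v,c]=\psi(v^*c^{-1}v)$ for $v\neq0$ and $c\in F\setminus\{0\}$. Let $v_1,v_2$ be independent, let $v_3=v_1+v_2$, and let $c_1,c_2,c_3\in F\setminus\{0\}$. The first two of the equations $v_iZv_i^*=c_i$ define an affine subspace of codimension $2$, and all three define one of codimension $3$. Both contain invertible matrices, since a non-zero Hermitian $2\times2$ block extends to an invertible Hermitian matrix of size $r\geq3$.

By $(**)$, \eqref{eq:test} and part 1 of Lemma~\ref{lem:conic}, the points $[v_1,c_1]$ and $[v_2,c_2]$ have distance at least $2$. This holds for any two independent rows. On the subspace of codimension $3$, and for $t\in F$,
\[
(v_1+tv_2)Z(v_1+tv_2)^*=c_1+t(c_3-c_1-c_2)+t^2c_2=:c_4.
\]
Choose $t\neq0,1$ with $c_4\neq0$, and put $v_4=v_1+tv_2$. Part 2 of Lemma~\ref{lem:conic} now applies to the four points $[v_i,c_i]$ and gives
\begin{equation}\label{eq:quad}
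[v_1,c_1]\in Q([v_2,c_2],[v_1+v_2,c_3]).
\end{equation}

Given an edge, move a third point of its line to $0$. We may then assume that the images of its ends are $a=[e_1,\alpha]$ and $b=[e_1,\beta]$. Suppose that they are not adjacent. By \eqref{eq:quad}, both lie in $Q([v,c],[e_1+v,1])$ whenever $v\notin\cD e_1$ and $c\neq0$. So $d(a,b)=2$, and all these points $[v,c]$ lie in $Q(a,b)$, which has dimension $\nu+2$.

Now take $v=(1,u)$ with $u\in\cD^{r-1}$, and put $\gamma=c-uu^*$. For $\xi\in F$ and a column $g$, the matrix $Z=\left(\begin{smallmatrix}\xi&g^*\\g&I\end{smallmatrix}\right)$ is invertible unless $\xi=g^*g$, and
\[
vZv^*=c\iff\gamma-\Tr(ug)=\xi.
\]
The forms $(\gamma,u)\mapsto\gamma-\Tr(ug)$ span the dual space of $F\times\cD^{r-1}$. Use a basis among them as coordinates. Restrict to the open set where $u\neq0$, $c\neq0$, and each coordinate differs from the corresponding $g^*g$. By \eqref{eq:test}, Lemma~\ref{lem:dim} applies to $(\gamma,u)\mapsto[v,c]$. The image has dimension at least $1+\nu(r-1)>\nu+2$, a contradiction.
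\end{proof}

\subsection{Matrices over finite fields}

\begin{theorem}\label{thm:finite}
Let $q$ be any prime power. Let $\Gamma$ be $M_{m\times n}(\mathbb F_q)$, or the graph of Hermitian $n\times n$ matrices over $\mathbb F_{q^2}$ with the non-trivial involution. Every mapping of $\Gamma$ into itself which preserves a proper set $S$ is an automorphism.
\end{theorem}

\begin{proof}
In the first case let $m\le n$ and $b=q$; in the second let $m=n$ and $b=-q$. The distance matrices $A_0,\dots,A_m$ of $\Gamma$ have common eigenspaces $V_0,\dots,V_m$. By \cite[Theorem~A2]{De} and \cite[Section~2]{Sch}, the eigenvalue of $A_j$ on $V_i$ is
\[
\sum_{h=0}^j\pm\, b^{nh+\binom{j-h}2}\gauss{m-h}{m-j}\gauss{m-i}{h},
\]
with Gaussian coefficients to the base $b$ and signs independent of $i$. Non-zero Gaussian coefficients are congruent to $1$ modulo $b$.

Passing to the complement if necessary, let $1\notin S$, and let $t\geq2$ be the least positive element of $S$. The eigenvalues of $A_S=\sum_{j\in S}A_j$ are
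\[
\theta_i=\sum_hb^{nh}c_h\gauss{m-i}{h},\qquad c_h=\sum_{j\in S,\ j\geq h}\pm\, b^{\binom{j-h}2}\gauss{m-h}{m-j}.
\]
Consider $\theta_i-\theta_l$ for $i<l$. The term with $h=0$ vanishes. The term with $h=1$ is congruent to $\pm b^e$ modulo $b^{e+1}$, where $e=n+\binom{t-1}2+m-l$. For $h\geq2$, the exponent of $b$ in $c_h$ is at least $\binom{t-1}2-(h-1)(t-2)$. By the rule $\gauss{N}{h}-\gauss{N-1}{h}=b^{N-h}\gauss{N-1}{h-1}$, the exponent in $\gauss{m-i}h-\gauss{m-l}h$ is at least $m-l+1-h$. So the exponent in the $h$th term is at least $e+(h-1)(n-t+1)>e$. Hence the $\theta_i$ are distinct, and $A_1$ is a polynomial in $A_S$.

If $x\neq y$ had the same image, $A_S$ would annihilate the difference of their indicator vectors. This difference would be an eigenvector of $A_1$, so $x$ and $y$ would have the same neighbours outside $\{x,y\}$. That does not occur in these graphs. Thus our mapping is a permutation. It commutes with $A_S$, hence with $A_1$.
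\end{proof}

\begin{corollary}\label{cor:all}
Let $\cD$ be any division ring, and let $\phi$ be a mapping of $M_{m\times n}(\cD)$ into itself which preserves a proper set of distances.
\begin{enumerate}
\item If $\phi$ is surjective, it is an automorphism.
\item If $\cD$ is commutative, $\phi$ preserves adjacency in both directions.
\item If $\cD$ is a field all of whose endomorphisms are surjective, such as $\mathbb Q$ or $\mathbb R$, then $\phi$ is an automorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts 1 and 2 follow from Theorems~\ref{thm:field}, \ref{thm:surj} and~\ref{thm:finite}. In the situation of 3, the main theorem of \cite{SS} says that an adjacency preserver either has Hua's standard form, and is then an automorphism, or takes each ball of radius $1$ into a union of two cliques. The latter is excluded by 2, since such a ball contains three mutually non-adjacent points.
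\end{proof}

\subsection{Counterexamples}

Let $x_u$ be elements of a division ring, let $t_u$ be distinct central elements, and let $\zeta\neq0$ be central. Put $y_u=\zeta t_ux_u$ and
\[
X_u=\begin{pmatrix}0&t_u&x_u\\t_u&0&y_u\\x_u&-y_u&0\end{pmatrix}.
\]
For $u\neq v$, the leading $2\times2$ block of $X_u-X_v$ is invertible. Its Schur complement is
\[
-(t_u-t_v)^{-1}[x_u-x_v,\,y_u-y_v]=-\zeta[x_u,x_v],
\]
where brackets now denote commutators. So $X_u-X_v$ has rank $2$ if $x_u$ and $x_v$ commute, and rank $3$ otherwise.

\begin{example}\label{ex:weyl}
Consider the Weyl algebra over $\mathbb Q(\mathrm i)$ with generators $p_u,q_u$, $u\geq1$, where $[p_u,q_u]=\mathrm i$ and all other pairs of generators commute. It is an Ore domain; let $\cD$ be its countable division ring of fractions. Complex conjugation extends to an involution of $\cD$ which fixes all generators.

Let $\Gamma$ be a space of rectangular or Hermitian matrices, or a Grassmann space, over $\cD$. It satisfies (A1)--(A5) by \cite[Section~3]{HH}. Let $S$ be any set of height $k\geq2$. Number the points of $\Gamma$ by $1,2,\dots$, and put
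\[
x_u=q_u+\sum_{v<u,\ d(u,v)\notin S}p_v,\qquad t_u=u,\qquad\zeta=\mathrm i.
\]
Then $X_u$ is Hermitian. For $v<u$, the commutator $[x_u,x_v]$ is $0$ if $d(u,v)\in S$, and $\mathrm i$ otherwise. Define $\phi(u)=X_u\oplus uI_{k-2}\oplus0$, in a chart if necessary. Distinct points go to points at distance $k$ or $k+1$, according as their distance is or is not in $S$. So $\phi$ is a mapping of $\Gamma$ into itself which preserves $S$, yet no two of its values are adjacent. The choice $S=\{0,\dots,\diam\Gamma-1\}$ shows that surjectivity cannot be omitted from \cite[Theorem~2.2]{HH} for any diameter $\geq3$.
\end{example}

\begin{example}
In Theorem~\ref{thm:field} it is not enough that the target be finite-dimensional over its centre. Let $F$ be an infinite field of positive characteristic. The exterior product is a non-degenerate alternating form on $\bigwedge^3F^6$. The Weyl algebra generated by this space, with commutators given by the form, has a division ring of fractions $\cD'$ which is finite-dimensional over its centre. For $A\in M_3(F)$, let $x_A$ be the exterior product of the rows of $(I\ A)$, so that $[x_A,x_B]=\pm\det(A-B)$. Choose distinct $t_A\in F$ and $\zeta=1$. Then $A\mapsto X_A$ is a mapping $M_3(F)\to M_3(\cD')$ which preserves opposition in both directions and takes no edge to an edge.
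\end{example}

\end{document}
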